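\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\def\forces{\Vdash}
\def\ZFC{\mathsf{ZFC}}
\def\HC{\mathrm{HC}}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\rest{\mathord{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\st}{st}

\begin{document}

\title{Reflecting Ordinals in Countable Support Iterations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguilera and Switzer showed that adding one Sacks, Miller or Laver real to $L$ does not move the least $\Sigma^1_n$- and $\Pi^1_n$-reflecting ordinals, and conjectured the same for countable support iterations. We prove the conjecture when the length is a cardinal, in particular for the Sacks, Miller and Laver models, and refute it for general lengths. In fact, for each of the three forcing notions, every length and every $n$, we determine exactly which countable ordinals are reflecting in the extension. The answer is read off from the expansion of the length in base $\omega_1$.
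\end{abstract}

\maketitle

\section{Introduction}

Fix $n<\omega$ and $\Gamma\in\{\Sigma,\Pi\}$. A nonzero ordinal $\gamma$ is \emph{$\Gamma^1_n$-reflecting} if every $\Gamma^1_n$ statement about finitely many ordinals below $\gamma$ that holds in $L_\gamma$ also holds in an earlier level of $L$ containing those ordinals. Second order quantifiers range over all subsets of the level, so forcing may affect the notion. We write $\sigma^1_n$ and $\pi^1_n$ for the first $\Sigma^1_n$-reflecting and the first $\Pi^1_n$-reflecting ordinal. Both are countable.

The basic theory is due to Richter and Aczel \cite{RA}. For $n\le2$, Shoenfield's theorem makes these ordinals absolute. For $n\geq3$, Cutland showed that $\sigma^1_n<\pi^1_n$ in $L$, and Kechris showed that projective determinacy reverses this inequality at the odd levels; see \cite[\S1]{AS} for references. Aguilera and Switzer \cite{AS} began the study of generic extensions of $L$. Their first main theorem says that all the $\sigma^1_n$ and $\pi^1_n$ survive the addition of any number of Cohen or random reals, a lightface homogeneous Borel ccc forcing, or a \emph{single} Sacks, Miller or Laver real. Their second says that collapsing $\omega_1$ raises these ordinals for $n\ge 3$. They conjectured that countable support iterations of Sacks, Miller or Laver forcing leave the ordinals unchanged.

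Our first theorem proves this for the lengths of most interest, and for further iterands.

\begin{maintheorem}\label{main1}
Let $\Q$ be Sacks, Miller, Laver, Silver, Mathias, Cohen, random or Hechler forcing. Over any ground model, a countable support iteration of $\Q$ whose length is a cardinal preserves every countable $\Gamma^1_n$-reflecting ordinal, for all $n$ and $\Gamma$. Over $L$ it changes none of the ordinals $\sigma^1_n$, $\pi^1_n$. In particular these have their $L$-values in the Sacks, Miller and Laver models over $L$.
\end{maintheorem}

For arbitrary lengths the conjecture is false, and we can say exactly how it fails. Put $\Omega=\omega_1$. Given an ordinal $\lambda$, define its \emph{quotients} $\lambda_i$ and \emph{digits} $\rho_i$ by
\[\lambda_0=\lambda,\qquad \lambda_i=\Omega\cdot\lambda_{i+1}+\rho_i,\qquad \rho_i<\Omega .\]
Thus $\lambda=\Omega^j\lambda_j+\Omega^{j-1}\rho_{j-1}+\dots+\rho_0$ for every $j$. Let $\last(\mu)$ be the last term of the Cantor normal form of $\mu$, with $\last(0)=0$. The ordinal $\gamma^*$ below is a countable ordinal greater than $\gamma$, computed in $L$ from $\gamma$ and $n$ (Definition \ref{star}).

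\begin{maintheorem}\label{main2}
Let $G$ be generic over $L$ for the countable support iteration of Sacks, Miller or Laver forcing of any length $\lambda$. Let $n\geq3$ and $\gamma<\omega_1$.
\begin{enumerate}
\item $\gamma$ is $\Sigma^1_n$-reflecting in $L[G]$ if and only if it is so in $L$ and $\rho_i<\gamma$ whenever $2i+4\le n$.
\item If $n$ is even, the same holds for $\Pi^1_n$-reflection.
\item If $n=2j+3$, then $\gamma$ is $\Pi^1_n$-reflecting in $L[G]$ if and only if it is so in $L$, $\rho_i<\gamma$ for all $i<j$, $\lambda_j\notin[\gamma,\gamma^*)$, and, in case $j\geq1$, $\last(\lambda_j)\notin[\gamma,\gamma^*)$.
\end{enumerate}
\end{maintheorem}

\begin{corollary}\label{cor}
For each of the three forcing notions, iterated over $L$:
\begin{enumerate}
\item all the $\sigma^1_n$ are unchanged if and only if $\rho_i<(\sigma^1_{2i+4})^L$ for every $i$;
\item the least length at which the conjecture fails is $(\pi^1_3)^L$;
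\item whatever the length, $\sigma^1_n<\pi^1_n$ holds in the extension for all $n\geq3$.
\end{enumerate}
\end{corollary}

The obstacle noted in \cite{AS} is that a long iteration has no evident projective description. We get around it by showing that, as far as $\Sigma^1_n$ statements are concerned, the length matters only up to a back-and-forth equivalence in which each move is a countable set. Every ordinal is equivalent to one that is coded by finitely many countable ordinals.

The closest earlier work is that of Schilhan \cite{Sch}. For Sacks forcing he moves conditions along order isomorphisms to show that $\Sigma^1_3$ statements are absolute between the first $\omega_1$ steps and the whole iteration, and that so are $\Sigma^1_4$ statements if the length has uncountable cofinality. He also computes the complexity of forcing a $\Pi^1_2$ statement. Sections \ref{secit} and \ref{seclong} carry this idea to all projective levels and other iterands. The use of generics over countable transitive models comes from Judah and Shelah \cite{JS,Sh}, and the representation of conditions by Borel sets from Kanovei \cite{Ka} and Zapletal \cite{Za}. The back-and-forth analysis of ordinals is modelled on Chang \cite{Ch} and Ash \cite{Ash}.

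\section{Preliminaries on Reflecting Ordinals}

Throughout, $\Sigma_m$ and $\Pi_m$ refer to definability over the hereditarily countable sets $\HC$. For $m\geq1$ these classes have universal sets and are closed under bounded quantification, and on codes $\Sigma_m$ corresponds to $\Sigma^1_{m+1}$. In particular $\Sigma_1$ statements are absolute for forcing extensions. From now on $n\geq3$.

\begin{lemma}\label{least}
A countable $\gamma>0$ fails to be $\Gamma^1_n$-reflecting if and only if it is the least element of a set of countable ordinals that is $\Gamma_{n-1}$ in finitely many parameters below $\gamma$.
\end{lemma}

\begin{proof}
For $\varphi\in\Gamma^1_n$, the relation $L_x\models\varphi(\vec\beta)$ is $\Gamma_{n-1}$ in $x,\vec\beta$. Conversely, a $\Gamma_{n-1}$ property of a countable limit ordinal $x$ and of $\vec\beta<x$ can be written uniformly as a $\Gamma^1_n$ statement about $L_x$, by quantifying over bijections between $\omega$ and the ordinals. Successor ordinals are never reflecting.
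\end{proof}

We use this characterization without further mention. Part (a) of the next lemma is a case of \cite[Lemma 2.2]{AS}.

\begin{lemma}\label{single}
Assume $\omega_1^L=\omega_1$.
\begin{enumerate}
\item[(a)] A set that is $\Gamma_{n-1}$ in $L$ is $\Gamma_{n-1}$ in $V$, with the same parameters. Hence every countable $\Gamma^1_n$-reflecting ordinal is $\Gamma^1_n$-reflecting in $L$.
\item[(b)] If $\gamma\le\rho<\omega_1$ and $\{\rho\}$ is $\Sigma_{n-1}$ in parameters below $\gamma$, then $\gamma$ is neither $\Sigma^1_n$- nor $\Pi^1_n$-reflecting.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) holds because $L_{\omega_1}$ is $\Sigma_1$. For (b), let $f$ be the $<_L$-least map of $\omega$ onto $\rho+1$. Then $\gamma=f(k)$ for some $k$, so $\{\gamma\}$ is $\Sigma_{n-1}$ in the same parameters. A $\Sigma_{n-1}$ singleton is also $\Pi_{n-1}$.
\end{proof}

\begin{lemma}\label{stable}
Assume $V=L$ and let $\gamma<\omega_1$ be $\Sigma^1_n$- or $\Pi^1_n$-reflecting. Every nonempty relation on $\omega_1$ that is $\Sigma_{n-1}$ in parameters below $\gamma$ holds of some tuple below $\gamma$. If $\gamma$ is $\Pi^1_n$-reflecting, it is a limit of $\Sigma^1_n$-reflecting ordinals.
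\end{lemma}

\begin{proof}
In $L$, $\Sigma_{n-1}$ relations have $\Sigma_{n-1}$ uniformizations. Uniformize a universal relation, so as to select one tuple from each nonempty $\Sigma_{n-1}$ relation with ordinal parameters. Call $x>0$ stable if parameters below $x$ always select a tuple below $x$. By Lemma \ref{single}(b), $\gamma$ is stable. Stability is a $\Pi_{n-1}$ property and implies $\Sigma^1_n$-reflection, which gives the last claim.
\end{proof}

\begin{definition}\label{star}
Work in $L$ and let $\gamma<\omega_1$ be $\Pi^1_n$-reflecting. Then $\gamma^*$ is the least $\eta$ such that, for every $R\subseteq\omega_1^2$ that is $\Sigma_{n-1}$ in parameters below $\gamma$,
\[\forall x<\gamma\;\exists y\;R(x,y)\quad\Longrightarrow\quad\exists y<\eta\;R(\gamma,y).\]
\end{definition}

By $\Pi^1_n$-reflection the hypothesis implies $\exists y\,R(\gamma,y)$, so $\gamma^*$ exists and is countable. Taking $R$ to be equality shows that $\gamma<\gamma^*$.

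\section{Iterations of Tree Forcings}\label{secit}

Here we compute the complexity of the forcing relation for iterations of length less than $\Omega^\omega$. The lemmas leading to this hold for every length. By a \emph{ctm} we mean a countable transitive model of a fixed, sufficiently large fragment of $\ZFC$ that is preserved by set forcing.

\begin{definition}
A \emph{tree forcing} is an arithmetical set $\Q$ of trees on $\omega$ without terminal nodes, ordered by inclusion, which has a largest element and contains $T_t=\{s\in T:s\subseteq t\text{ or }t\subseteq s\}$ whenever $t\in T\in\Q$. A generic filter then consists of the ground model trees having the generic real as a branch. We call $\Q$ \emph{tame} if $\ZFC$ proves:
\begin{enumerate}
\item[(T1)] for every ctm $M$ and $T\in\Q\cap M$, some $S\le T$ forces that the generic real is $\Q^M$-generic over $M$;
\item[(T2)] any two conditions have extensions below which $\Q$ is isomorphic.
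\end{enumerate}
\end{definition}

The eight forcing notions of Main Theorem \ref{main1}, presented as sets of trees, are well known to be tame. For the first five, (T1) is the usual fusion through the countably many dense sets of $M$. For the last three one takes $S=T$, since maximal antichains of $M$ remain maximal.

Fix a tame $\Q$. It is proper by (T1). Let $\P_\lambda$ be its countable support iteration of length $\lambda$, with generic filter $G$ and generic sequence $g=\langle g_\xi:\xi<\lambda\rangle$. A condition $p$ lies in $G$ if and only if $g_\xi\in[p(\xi)^{G_\xi}]$ for all $\xi$ in its support. Property (T2) passes to $\P_\lambda$ by the usual recursion on coordinates, using the identity map at coordinates where both conditions are trivial; compare \cite{DF}. So the trivial condition decides every statement with ground model parameters.

We write $\|\cdot\|_\lambda$ for Boolean values. If $a\subseteq\lambda$ is countable of order type $\alpha$, then $g^a\in(\omega^\omega)^\alpha$ is $g\rest a$, reindexed in increasing order. Formulas about $g^a$ are interpreted in the $\HC$ of the extension and may have parameters from the $\HC$ of the ground model. We code ordinals below $\Omega^\omega$ by their finite sequences of digits, so that they and their countable sets become elements of $\HC$.

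\begin{theorem}\label{complexity}
Let $m\geq1$ and let $\varphi(v,w)$ be a $\Sigma_m$ formula. The relation $\|\varphi(g^a,r)\|_\lambda>0$, for $\lambda<\Omega^\omega$, countable $a\subseteq\lambda$ and $r\in\HC$, is $\Sigma_m$ in $(\lambda,a,r)$.
\end{theorem}

The first lemma is a variant of the proof that properness is preserved. What matters is that the map $e$ may skip coordinates on both sides.

\begin{lemma}\label{embed}
Let $M$ be a ctm, $\alpha\in M$ and $p\in\P_\alpha^M$. Let $e$ be an increasing partial function from $\alpha$ to $\lambda$. Some $q\in\P_\lambda$ forces that there is an $M$-generic filter $H\subseteq\P^M_\alpha$ containing $p$ whose generic sequence $h$ satisfies $h_\xi=g_{e(\xi)}$ for all $\xi\in\dom e$.
\end{lemma}

\begin{proof}
For $\beta\le\alpha$ put $\hat\beta=\sup\{e(\xi)+1:\xi\in\beta\cap\dom e\}$. A \emph{$\beta$-pair} consists of a condition $q\in\P_{\hat\beta}$ and a $\P_{\hat\beta}$-name $\dot H$ such that $q$ forces that $\dot H$ is $\P^M_\beta$-generic over $M$, with a sequence agreeing with $g\circ e$ on $\beta\cap\dom e$. We prove the following by induction on $\delta\le\alpha$. The lemma is the case $\beta=0$, $\delta=\alpha$.
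\begin{enumerate}
\item[$(*)$] Let $\beta\le\delta$, let $(q,\dot H)$ be a $\beta$-pair, and let $\dot p$ be a $\P_{\hat\beta}$-name such that $q$ forces $\dot p\in\P^M_\delta$ and $\dot p\rest\beta\in\dot H$. Then there is a $\delta$-pair $(q',\dot H')$ such that $q'\rest\hat\beta=q$ and $q'$ forces $\dot H'\rest\beta=\dot H$ and $\dot p\in\dot H'$.
\end{enumerate}

Let $\delta=\xi+1$. By induction we may assume $\beta=\xi$. In the extension, $M[H]$ is a ctm containing the tree $T=p(\xi)^H$. If $\xi\notin\dom e$, let $q'=q$ and prolong $H$ by any $M[H]$-generic filter containing $T$. If $\xi\in\dom e$, apply (T1) to $M[H]$ and $T$ in the extension by $\P_{e(\xi)}$. Put a name for the resulting $S$ at coordinate $e(\xi)$, and prolong $H$ by $g_{e(\xi)}$.

Let $\delta>\beta$ be a limit. Choose $\beta=\beta_0<\beta_1<\cdots$ cofinal in $\delta$, and list the dense subsets of $\P_\delta^M$ in $M$ as $D_0,D_1,\dots$. Start with $(q_0,\dot H_0)=(q,\dot H)$ and $\dot p_{-1}=\dot p$. Suppose $(q_m,\dot H_m)$ is a $\beta_m$-pair and $q_m\forces\dot p_{m-1}\rest\beta_m\in\dot H_m$. By genericity there is a $\P_{\hat\beta_m}$-name $\dot p_m$ such that $q_m$ forces $\dot p_m\le\dot p_{m-1}$, $\dot p_m\in D_m$ and $\dot p_m\rest\beta_m\in\dot H_m$. Applying the induction hypothesis to $\dot p_m\rest\beta_{m+1}$ gives the next pair. Let $q'=\bigcup_mq_m$, and let $\dot H'$ name the filter generated by the $\dot p_m$. Below $q'$ this filter is $M$-generic. Its restriction to $\beta_m$ is generic and contained in $H_m$, hence equal to $H_m$.
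\end{proof}

\begin{lemma}\label{borel}
Let $p\in\P_\lambda$, let $a_0\subseteq\lambda$ be countable, and let $\dot y$ name an element of $2^\omega$. There are a countable $a$ with $a_0\subseteq a\subseteq\lambda$, a Borel set $B$ and a Borel function $Y$ such that $\|g^a\in B\|_\lambda$ is nonzero and forces $p\in\dot G$ and $\dot y=Y(g^a)$.
\end{lemma}

\begin{proof}
Take a countable $N\prec V_\theta$ containing the data, for a suitable large $\theta$, and let $c:N\to M$ be the transitive collapse. Put $a=N\cap\lambda$ and $\alpha=c(\lambda)$. Let $B$ be the set of generic sequences of $M$-generic filters $H\subseteq\P_\alpha^M$ containing $c(p)$. These filters form a Borel set, and the map sending a filter to its sequence is Borel and injective. So $B$ is Borel, and so is the function $Y$ sending the sequence of $H$ to $c(\dot y)^H$ and constant off $B$. Lemma \ref{embed}, with $e=c^{-1}\rest\alpha$, gives $\|g^a\in B\|_\lambda>0$.

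Suppose $g^a\in B$, with filter $H$. We show by induction on $\xi\in N\cap(\lambda+1)$ that if $r\in N\cap\P_\xi$ and $c(r)\in H_{c(\xi)}$, then $r\in G_\xi$. Let $\eta$ be in the support of $r$, so $\eta\in N$. Each statement ``$t\in r(\eta)$'' is decided by some $r'\in N\cap\P_\eta$ with $c(r')\in H_{c(\eta)}$, and $r'\in G_\eta$ by induction. Hence $r(\eta)^{G_\eta}=c(r(\eta))^{H_{c(\eta)}}$, and $g_\eta$ is a branch of this tree. Thus $r\in G_\xi$. It follows that $p\in G$ and, by the same reasoning, that $\dot y^G=c(\dot y)^H$.
\end{proof}

\begin{lemma}\label{sigma1}
Let $\varphi$ be $\Sigma_1$. Whether $\|\varphi(g^a,r)\|_\lambda>0$ depends only on $r$ and the order type $\alpha$ of $a$, and is a $\Sigma_1$ property of $(\alpha,r)$.
\end{lemma}

\begin{proof}
We claim that it holds if and only if there are a ctm $M$ with $\alpha,r\in\HC^M$, an ordinal $\bar\lambda\in M$, and a set $\bar a\subseteq\bar\lambda$ in $M$ of order type $\alpha$, such that $M\models\|\varphi(g^{\bar a},r)\|_{\bar\lambda}>0$. For the forward direction, collapse a countable elementary submodel. For the converse, apply Lemma \ref{embed} to a condition of $M$ forcing $\varphi(g^{\bar a},r)$ and to the order isomorphism $e:\bar a\to a$. We get a condition forcing that $\varphi(g^a,r)$ holds in some $M[H]$. Since $\varphi$ is $\Sigma_1$, it then holds in the extension.
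\end{proof}

Coding the witness by a real, every $\Sigma_{m+1}$ formula with $m\geq1$ can be written as $\exists y\in2^\omega\,\psi(v,y)$ with $\psi\in\Pi_m$. By Lemma \ref{borel}, $\|\exists y\,\psi(g^a,y)\|_\lambda>0$ if and only if there are a countable $a'$ with $a\subseteq a'\subseteq\lambda$ and Borel $B$, $Y$ such that
\begin{equation}\label{step}
\|g^{a'}\in B\|_\lambda>0\quad\text{and}\quad\big\|g^{a'}\in B\wedge\neg\psi(g^a,Y(g^{a'}))\big\|_\lambda=0 .
\end{equation}
The last formula is $\Sigma_m$ in $g^{a'}$. Its new parameters are codes for $B$ and $Y$ and the position of $a$ within $a'$.

\begin{proof}[Proof of Theorem \ref{complexity}]
The ordering of coded ordinals, the order type of $a$, the position of $a$ within $a'$, and being a Borel code are all $\Delta_1$. So the case $m=1$ is Lemma \ref{sigma1}. If the theorem holds for $m$, then \eqref{step} is the conjunction of a $\Sigma_1$ and a $\Pi_m$ condition, which gives the theorem for $m+1$.
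\end{proof}

\section{Long Iterations}\label{seclong}

We keep a tame $\Q$ fixed and work over an arbitrary ground model. The aim of this section is the following preservation theorem.

\begin{theorem}\label{preserve}
Let $\gamma<\omega_1$ be $\Gamma^1_n$-reflecting. If the digits of $\lambda$ satisfy $\rho_i<\gamma$ whenever $2i+3\le n$, then $\P_\lambda$ forces that $\gamma$ is $\Gamma^1_n$-reflecting.
\end{theorem}

\begin{proof}[Proof of Main Theorem \ref{main1} from Theorem \ref{preserve}]
The levels $n\le2$ are absolute. For $n\ge3$, every digit of a cardinal is at most $\omega$, and reflecting ordinals exceed $\omega$. Over $L$, no new reflecting ordinals appear, by Lemma \ref{single}(a).
\end{proof}

A set $a\subseteq\lambda$ of order type $\alpha$ has $\alpha+1$ \emph{gaps}, some possibly empty. For $\xi\le\alpha$, the $\xi$-th gap consists of the points of $\lambda\setminus a$ lying above exactly the first $\xi$ elements of $a$. We identify gaps with their order types.

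\begin{definition}
Let $\lambda\preceq_0\mu$ hold always. Let $\lambda\preceq_{k+1}\mu$ if for every countable $a\subseteq\lambda$ there is $b\subseteq\mu$ of the same order type such that each gap of $b$ is $\preceq_k$ the corresponding gap of $a$. Write $\lambda\equiv_k\mu$ if $\lambda\preceq_k\mu$ and $\mu\preceq_k\lambda$.
\end{definition}

Induction on $k$ shows that $\preceq_k$ is a preorder and that $\lambda\preceq_{k+1}\mu$ implies $\lambda\preceq_k\mu$. Taking $a=\emptyset$, it also implies $\mu\preceq_k\lambda$. Moreover $\preceq_k$ is preserved by termwise ordinal sums. For this, choose $b$ separately in each summand, and note that corresponding gaps of $a$ and $b$ are sums of corresponding gaps in the summands.

\begin{lemma}\label{transfer}
If $\lambda\preceq_k\mu$, then every $\Sigma_{k+1}$ sentence with ground model parameters that is forced by $\P_\lambda$ is forced by $\P_\mu$.
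\end{lemma}

\begin{proof}
By homogeneity it suffices to prove the following by induction on $k$. Suppose that $a\subseteq\lambda$ and $b\subseteq\mu$ are countable of the same order type, and each gap of $a$ is $\preceq_k$ the corresponding gap of $b$. Then $\|\varphi(g^a)\|_\lambda>0$ implies $\|\varphi(g^b)\|_\mu>0$ for all $\varphi\in\Sigma_{k+1}$.

The case $k=0$ is Lemma \ref{sigma1}. For $k+1$, let $\varphi$ be $\exists y\,\psi$ and take $a',B,Y$ as in \eqref{step}. Apply the definition of $\preceq_{k+1}$ in each gap of $a$. This gives $b'\supseteq b$ such that $(b',b)$ is order isomorphic to $(a',a)$ and each gap of $b'$ is $\preceq_k$ the corresponding gap of $a'$. The first half of \eqref{step} holds for $\mu,b'$ by Lemma \ref{sigma1}. The second half holds for $\mu,b',b$ by the induction hypothesis, applied from $(\mu,b')$ to $(\lambda,a')$. Hence $\|\varphi(g^b)\|_\mu>0$.
\end{proof}

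A \emph{$j$-block} is a multiple of $\Omega^j$ of uncountable cofinality. Put $\epsilon(\mu)=0$ if $\mu=0$, $\epsilon(\mu)=\omega$ if $\mu$ has cofinality $\omega$, and $\epsilon(\mu)=1$ otherwise.

\begin{lemma}\label{ordinals}
Let $j\geq1$.
\begin{enumerate}
\item[(a)] For every $\lambda$ there is $\lambda'<\Omega^j$ with $\lambda'\preceq_{2j-1}\lambda$.
\item[(b)] Any two $j$-blocks $\nu,\mu$ satisfy $\nu\equiv_{2j}\mu$. If $\nu\le\mu$ or $\Omega^{j+1}\le\mu$, then $\nu\preceq_{2j+1}\mu$.
\item[(c)] $\Omega^j\epsilon(\mu)+\rho\equiv_{2j}\Omega^j\mu+\rho$ for all $\mu$ and $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=1$, (a) holds with $\lambda'=0$. Assume (a) for $j$. Note that the last gap of a countable subset of a $j$-block is a $j$-block, and that a countable sum of ordinals below $\Omega^j$ is below $\Omega^j$.

We show by induction on $k\le 2j$ that $\nu\preceq_k\mu$ for all $j$-blocks $\nu,\mu$. Given a countable $a\subseteq\nu$, use (a) to replace each gap except the last by an ordinal below $\Omega^j$. These ordinals are the gaps, except the last, of a set $b\subseteq\Omega^j\le\mu$. The two last gaps are $j$-blocks, so the induction hypothesis applies to them. This proves $\nu\equiv_{2j}\mu$. If $\nu\le\mu$, then taking $b=a$ shows $\nu\preceq_{2j+1}\mu$.

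An ordinal of cofinality $\omega$ is a sum of $\omega$ successor ordinals. So what we have proved gives $\Omega^j\epsilon(\mu)+\rho\preceq_{2j+1}\Omega^j\mu+\rho$ for all $\mu$ and $\rho$. This yields (c), and also (a) for $j+1$.

Finally, let $\nu,\mu$ be $j$-blocks with $\Omega^{j+1}\le\mu$. Given a countable $a\subseteq\nu$, use (a) for $j+1$ to replace all gaps but the last by ordinals below $\Omega^{j+1}$. We get $b\subseteq\Omega^{j+1}\le\mu$, and the two last gaps are again $j$-blocks. Thus $\nu\preceq_{2j+1}\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{preserve}]
Let $j$ be least with $n\le2j+2$, so that $\rho_i<\gamma$ for $i<j$. By Lemma \ref{ordinals}(c),
\[\lambda\equiv_{n-2}\lambda':=\Omega^j\epsilon(\lambda_j)+\Omega^{j-1}\rho_{j-1}+\dots+\rho_0 .\]
Let $A\subseteq\omega_1$ be defined in the extension by a $\Gamma_{n-1}$ formula $\varphi$ with parameters below $\gamma$. By Lemma \ref{transfer} and homogeneity, $A=\{x:\ \forces_{\P_{\lambda'}}\varphi(\check x)\}$. By Theorem \ref{complexity}, $A$ is $\Gamma_{n-1}$ in the ground model, with the additional parameters $\rho_0,\dots,\rho_{j-1}$. So $\gamma$ is not its least element.
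\end{proof}

\section{Sacks, Miller and Laver Forcing}\label{secSML}

We now show that for these three forcing notions the extension can define the digits of the length, at the level that the previous section suggests.

\begin{theorem}\label{digits}
Let $\Q$ be Sacks, Miller or Laver forcing and let $G\subseteq\P_\lambda$ be generic over $L$. In $L[G]$, for every $j$ and without parameters:
\begin{enumerate}
\item $\{\rho_j\}$ is $\Sigma_{2j+3}$;
\item $\{y<\omega_1:y<\lambda_j\}$ is $\Sigma_{2j+2}$;
\item if $j\geq1$ and $\omega\le\last(\lambda_j)<\omega_1$, then $\{y:y<\last(\lambda_j)\}$ is $\Sigma_{2j+2}$.
\end{enumerate}
\end{theorem}

For a real $x\in L[G]$, let its \emph{stage} $\st(x)$ be the least $\beta$ with $x\in L[G_\beta]$. We need to recognize the ordering of stages.

\begin{lemma}\label{stage}
For reals $x,y\in L[G]$, we have $x\in L[y]$ if and only if $\st(x)\le\st(y)$.
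\end{lemma}

For Sacks forcing this is due to Miller \cite{Mi83} and Groszek \cite{Gr}; see also \cite{Ka} and, for a statement covering all lengths, \cite[\S2]{Sch}. We include a proof for Miller and Laver forcing. A related fusion for the two-step iteration of Miller and Sacks forcing appears in Goldstern and Goto \cite{GG}.

So let $\Q$ be Miller or Laver forcing, where every splitting node of a Miller tree has infinitely many immediate successors. We recall the standard fusion apparatus \cite{La,Mi84,Ba}. Let $T(\emptyset)$ be the stem of $T$, and let $T(s^\frown l)$ be the first splitting node at or above the $l$-th immediate successor of $T(s)$. List $\omega^{<\omega}$ as $s_0,s_1,\dots$, with each $s$ before its extensions and $s^\frown l$ before $s^\frown(l+1)$. Write $S\le_mT$ if $S\le T$ and $S(s_i)=T(s_i)$ for $i\le m$. Every tree has a $\le_0$-extension deciding a given statement, and in (T1) we may take $S\le_0T$.

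For $i\le m$, the \emph{piece} $T^{m,i}$ consists of the nodes of $T$ comparable with some $T(s_i{}^\frown l)$ such that $s_i{}^\frown l\notin\{s_0,\dots,s_m\}$. Its stem is $T(s_i)$, and the sets $[T^{m,i}]$ partition $[T]$. Replacing a piece by a $\le_0$-extension of it produces a $\le_m$-extension of $T$. Conversely, $S\le_mT$ implies $S^{m,i}\le_0T^{m,i}$.

Let $\alpha$ be countable, so that $\P_\alpha$ has full support. For finite $F\subseteq\alpha$, write $q\le_{F,m}p$ if $q\le p$ and $q\rest\xi\forces q(\xi)\le_mp(\xi)$ for all $\xi\in F$. We use three facts.
\begin{enumerate}
\item[(F1)] If $p_{m+1}\le_{F_m,m}p_m$ and the $F_m$ increase to $\alpha$, then the coordinatewise intersection $q$ satisfies $q\le_{F_m,m}p_m$ for all $m$.
\item[(F2)] Every $p$ has a $\le_{F,0}$-extension deciding a given statement.
\item[(F3)] In Lemma \ref{embed}, if $\lambda=\alpha$, $e$ is the identity and $p\le_{F,0}1$ in $M$, we can take $q\le_{F,0}1$.
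\end{enumerate}
Here (F1) is the usual fusion lemma. For (F2), strengthen the coordinates above $\xi=\max F$ freely, take a $\le_0$-extension at $\xi$, and apply induction on $|F|$ to $p\rest\xi$. For (F3), use $(*)$ with the restrictions of $p$ to pass from one element of $F$ to the next, and take $S\le_0T$ at the elements of $F$.

\begin{lemma}\label{separate}
Let $\alpha$ be countable, $F\subseteq\alpha$ finite and $p,p'\in\P_\alpha$. Suppose $p\forces\dot y\in2^\omega\setminus V$. There are $r\le_{F,0}p$, $r'\le_{F,0}p'$ and a Borel set $U$ such that $r\forces\dot y\in U$ and $r'\forces\dot y\notin U$.
\end{lemma}

\begin{proof}
It suffices to find a Borel $U$ and two $\le_{F,0}$-extensions of $p$ that decide $\dot y\in U$ in opposite ways. Then (F2) gives $r'\le_{F,0}p'$ deciding $\dot y\in U$, and we choose $r$ to disagree with it, complementing $U$ if necessary. The maps $s\mapsto T(s)$ induce an isomorphism between $\P_\alpha$ below $p$ and $\P_\alpha$ that respects $\le_{F,0}$. So we may assume $p=1$.

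Call a Borel set $C\subseteq(\omega^\omega)^\alpha$ \emph{large} if some $q\le_{F,0}1$ forces $g\in C$. By (F2), if the union of two Borel sets is large, then so is one of them. By (F3) and the proof of Lemma \ref{sigma1}, $C$ is large if and only if some ctm containing its code thinks so. Hence largeness is $\Sigma_1$. Take $B$ and $Y$ from the proof of Lemma \ref{borel}, with $p=1$ and $a=\alpha$. By (F3), $B$ is large. Let $\mathcal U$ be the family of Borel $U\subseteq2^\omega$ such that $B\cap Y^{-1}U$ is large. We are done if $\mathcal U$ has two disjoint members, so suppose it has not.

Then $\mathcal U$ is an ultrafilter on the Borel sets. It contains no singleton, since $\dot y$ is new, and it contains all neighbourhoods of some $z\in2^\omega$. For $X\subseteq\omega$, let $U_X$ be the set of $y\neq z$ whose first difference from $z$ lies in $X$. Then $\mathcal V=\{X:U_X\in\mathcal U\}$ is a nonprincipal ultrafilter on $\omega$ with a $\Sigma_1$ definition.

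Add a Cohen set $X\subseteq\omega$ and reinterpret this definition. By $\Sigma_1$ absoluteness, $\mathcal V$ still contains $\omega$, no finite set and no two disjoint sets. It is still closed upwards, and it contains one part of any partition of a member into two, because these facts are theorems of $\ZFC$. So it is still a nonprincipal ultrafilter. Now Feferman's argument \cite{Fe} applies. Some finite initial segment of $X$ decides whether $X\in\mathcal V$. Flipping all later bits of $X$ yields the same extension and the same decision, although the new set differs only finitely from $\omega\setminus X$. This is a contradiction.
\end{proof}

\begin{lemma}\label{recover}
Let $\alpha$ be countable, and let $p\in\P_\alpha$ force that $\dot y\in2^\omega$ and $\dot y\notin V[G_\xi]$ for all $\xi<\alpha$. Then some $q\le p$ forces $g\in V[\dot y]$.
\end{lemma}

\begin{proof}
Fix finite sets $F_m$ increasing to $\alpha$. Given $m$, a condition $q$ and $f:F_m\to m+1$, let $q^f$ result from replacing $q(\eta)$ by $q(\eta)^{m,f(\eta)}$ for each $\eta\in F_m$. A generic filter containing $q$ contains exactly one $q^f$. We construct $p_0=p$ and $p_{m+1}\le_{F_m,m}p_m$ with the following property. For distinct $f,f':F_m\to m+1$, first differing at $\xi$, there are $\P_\xi$-names $\dot U_{f,f'}$ and $\dot U_{f',f}$ for complementary Borel sets such that
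\[p_{m+1}^f\forces\dot y\in\dot U_{f,f'}\quad\text{and}\quad p_{m+1}^{f'}\forces\dot y\in\dot U_{f',f}.\]

The requirement for one pair persists under $\le_{F_m,m}$-extensions, so we may treat the pairs one at a time. Let $q$ be the current condition and $u=q^f\rest\xi=q^{f'}\rest\xi$. In $V[G_\xi]$ with $u\in G_\xi$, the rest of the iteration is again a full support iteration of $\Q$. Apply Lemma \ref{separate} there to the tails of $q^f$ and $q^{f'}$, with the finite set $F_m\setminus\xi$. This gives $r$, $r'$ and $U_{f,f'}$. Define the next condition $q'$ to agree with $q$, except as follows in the event that $u\in G_\xi$. At $\xi$, replace the pieces $f(\xi)$ and $f'(\xi)$ by $r(\xi)$ and $r'(\xi)$. At $\eta>\xi$, if $r\rest\eta$ is in the generic filter, put $r(\eta)$ in place of the piece $f(\eta)$ when $\eta\in F_m$, and in place of the whole tree otherwise. Do likewise for $r'$ and $f'$. The two cases exclude each other, since $r(\xi)$ and $r'(\xi)$ have no common branch. Then $q'\le_{F_m,m}q$. By induction on coordinates, $(q')^f$ extends $u^\frown\dot r$ and $(q')^{f'}$ extends $u^\frown\dot r'$, as required.

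Now let $q$ be the fusion of the $p_m$, let $q\in G$, and let $f_m$ be the function with $p_{m+1}^{f_m}\in G$. We recover $g_\xi$ from $y$ and $g\rest\xi$. From $g\rest\xi$ we obtain $G_\xi$, and hence $f_m\rest\xi$ and the sets $U_{f,f'}$ for pairs first differing at $\xi$. Let $\xi\in F_m$. Call an extension $f$ of $f_m\rest\xi$ \emph{acceptable} if $y\in U_{f,f'}$ for all $f'$ first differing from $f$ at $\xi$. The function $f_m$ is acceptable. Any two acceptable functions agree at $\xi$, because $U_{f,f'}$ and $U_{f',f}$ are disjoint. So we know $f_m(\xi)$ for all large $m$. Finally, $g_\xi$ is the union of the stems of the pieces $p_{m+1}(\xi)^{m,f_m(\xi)}$. This is a single absolute recursion on $\xi<\alpha$, with parameters $y$ and objects of $V$. Hence $g\in V[y]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stage} for Miller and Laver forcing]
One direction is clear. If the other fails, then for some $\beta$ a condition in $\P_\beta$ forces $\st(\dot y)=\beta$ and $\dot x\notin L[\dot y]$. Lemma \ref{borel}, applied to the pair $(\dot x,\dot y)$, gives a set $a\subseteq\beta$ of order type $\alpha<\omega_1$ and Borel $B,Y$ such that $\|g^a\in B\|_\beta$ is nonzero and forces $\st(Y(g^a))=\beta$ and $g^a\notin L[Y(g^a)]$. Thus the $\Sigma_1$ formulas
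\[v\in B\wedge Y(v)\in L[v\rest\xi]\quad(\xi<\alpha),\qquad v\in B\wedge v\in L[Y(v)]\]
all have value $0$ at $v=g^a$. By Lemma \ref{sigma1} they have value $0$ at $v=g$ in $\P_\alpha$, while $\|g\in B\|_\alpha>0$. This contradicts Lemma \ref{recover}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{digits}]
By Lemma \ref{borel}, no stage has uncountable cofinality. Every other $\beta\le\lambda$ is a stage, namely that of $g$ restricted to a countable cofinal subset of $\beta$. So by Lemma \ref{stage} the $L$-degrees of reals are well-ordered in type $\lambda$ or $\lambda+1$. Replacing $\lambda$ by $\lambda+1$ adds one to $\lambda_0$ and $\rho_0$ and changes no other quotient or digit. We may therefore assume that the type is $\lambda$.

Adjoin a top element $\infty$ to the degrees, and identify the result with $\lambda+1$. The relation $u\le v$ is $\Sigma_1$ on representatives, and $u<v$ is $\Pi_1$. Quantifiers over countable sequences of degrees are quantifiers over $\HC$. Write $u\sim_jv$ if $u$ and $v$ have the same quotient on division by $\Omega^j$. Then $\sim_0$ is equality. Moreover $u\sim_{j+1}v$ if and only if there is a countable set $c$ such that every point between $u$ and $v$ is $\sim_j$ to a member of $c$. By induction, $\sim_j$ is $\Sigma_{2j+1}$.

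The $\sim_j$-classes are ordered in type $\lambda_j+1$. Call a sequence \emph{spread} if it is increasing and its terms are pairwise $\sim_j$-inequivalent. This is a $\Pi_{2j+1}$ property. A countable $y$ satisfies $y\le\lambda_j$ if and only if there is a spread sequence of length $y+1$. This proves (2).

A countable $\tau$ is the order type of a final segment of $\lambda_j$ if and only if there is a spread $\langle u_\xi:\xi\le\tau\rangle$ such that every $w\geq u_0$ is $\sim_j$ to some $u_\xi$. This condition is $\Sigma_{2j+3}$. It holds of finitely many $\tau$, say $k$ of them, and the largest is $\rho_j$. So $\rho_j$ is the unique maximum of $k$ distinct ordinals satisfying the condition. This proves (1).

For (3), let $\tau$ be countable, infinite and additively indecomposable. Then $\tau\le\last(\lambda_j)$ if and only if $\lambda_j$ has a cofinal subset of type $\tau$. This holds if and only if there is a spread $\langle u_\xi:\xi\le\tau\rangle$ with $u_\tau=\sup_{\xi<\tau}u_\xi$ and $u_\tau\sim_j\infty$. The clause about the supremum is $\Pi_2$, so for $j\geq1$ the whole condition is $\Sigma_{2j+2}$. Finally, $y<\last(\lambda_j)$ if and only if some such $\tau$ exceeds $y$.
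\end{proof}

\section{Computing the Reflecting Ordinals}

Theorems \ref{preserve} and \ref{digits} already settle the even levels. At level $2j+3$ the extension sees only lower bounds for $\lambda_j$ and $\last(\lambda_j)$, and one more comparison of lengths is needed.

\begin{lemma}\label{odd}
Let $\nu,\mu>0$, and suppose $\nu\le\mu$ or $\Omega\le\mu$. If $j\geq1$, suppose also that either $\nu$ and $\mu$ are both successors or $\omega\le\last(\nu)\le\last(\mu)<\Omega$. Then $\Omega^j\nu\preceq_{2j+1}\Omega^j\mu$.
\end{lemma}

\begin{proof}
For $j=0$ this says that every countable subset of $\nu$ embeds into $\mu$. For $j\geq1$, the successor case is Lemma \ref{ordinals}(b). In the limit case, write $\nu=\sum_{m<\omega}\nu^{(m)}$ with successor terms and $\nu^{(m)}<\last(\nu)$ for $m\geq1$. Choose a successor $\mu^{(0)}<\mu$ such that $\mu^{(0)}\geq\min(\nu^{(0)},\Omega)$ and the rest of $\mu$ has type $\last(\mu)$. As $\last(\mu)$ is countable and indecomposable, it is a sum of successors $\mu^{(m)}\geq\nu^{(m)}$, $m\geq1$. Now apply the successor case termwise.
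\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}]
\emph{Necessity.} Suppose $\gamma$ is $\Gamma^1_n$-reflecting in $L[G]$. It is so in $L$ by Lemma \ref{single}(a). If $2i+4\le n$, then $\{\rho_i\}$ is $\Sigma_{n-1}$ by Theorem \ref{digits}, so $\rho_i<\gamma$ by Lemma \ref{single}(b).

Let $n=2j+3$ and $\Gamma=\Pi$. Suppose $\kappa\in[\gamma,\gamma^*)$, where $\kappa=\lambda_j$, or $j\geq1$ and $\kappa=\last(\lambda_j)$. By Theorem \ref{digits}, ``$y<\kappa$'' is $\Sigma_{n-1}$ in $L[G]$. Since $\kappa<\gamma^*$, there is a relation $R$ as in Definition \ref{star} such that $\forall x<\gamma\,\exists y\,R(x,y)$ but $R(\gamma,y)$ fails for all $y<\kappa$. By Lemma \ref{stable}, each $x<\gamma$ has a witness $y<\gamma\le\kappa$. Thus $\gamma$ is the least element of
\[\{x:\forall y\,(y<\kappa\to\neg R(x,y))\}.\]
In $L[G]$ this set is $\Pi_{n-1}$ in parameters below $\gamma$, a contradiction.

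\emph{Sufficiency.} Suppose $\gamma$ satisfies the stated conditions. Theorem \ref{preserve} applies unless $n=2j+3$ and $\rho_j\geq\gamma$, so assume this. Put $\eta=\gamma$ if $\Gamma=\Sigma$, and $\eta=\gamma^*$ if $\Gamma=\Pi$. In both cases $\lambda_j\geq\eta$. If $j\geq1$, then $\last(\lambda_j)=\last(\rho_j)$ is either below $\gamma$ or at least $\eta$. For countable $\tau$ let
\[\lambda[\tau]=\Omega^j\big(\Omega\cdot\epsilon(\lambda_{j+1})+\tau\big)+\Omega^{j-1}\rho_{j-1}+\dots+\rho_0 .\]
By Lemma \ref{ordinals}(c), $\lambda[\rho_j]\equiv_{2j+2}\lambda$.

Define a set $K$ of nonzero countable ordinals as follows. If $j=0$, it contains all of them. If $j\geq1$ and $\last(\rho_j)<\gamma$, it consists of those $\tau$ with $\last(\tau)=\last(\rho_j)$. Otherwise it consists of the limit ordinals. Then $K$ is $\Delta_1$ in parameters below $\gamma$, and $\rho_j\in K$. We claim that
\[\lambda[\tau]\preceq_{2j+1}\lambda[\rho_j]\quad\text{for all }\tau\in K\cap\eta .\]
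Indeed, either $\lambda_{j+1}=0$ and $\tau<\eta\le\lambda_j=\rho_j$, or $\Omega\cdot\epsilon(\lambda_{j+1})+\rho_j\geq\Omega$. The definition of $K$ supplies the remaining hypothesis of Lemma \ref{odd}, which gives the claim.

Let $A\subseteq\omega_1$ be defined in $L[G]$ by a $\Sigma_{n-1}$ formula $\varphi$ with parameters below $\gamma$. In $L$, let $R(x,\tau)$ say that $\tau\in K$ and $\P_{\lambda[\tau]}$ forces $\varphi(\check x)$. By Theorem \ref{complexity}, $R$ is $\Sigma_{n-1}$ in parameters below $\gamma$. By Lemma \ref{transfer} and the claim,
\[x\in A\ \Longrightarrow\ R(x,\rho_j),\qquad\qquad R(x,\tau)\wedge\tau<\eta\ \Longrightarrow\ x\in A .\]
Let $\Gamma=\Sigma$ and suppose $\gamma\in A$. Then $R$ is nonempty, so by Lemma \ref{stable} it holds of some $x,\tau<\gamma$, and $x\in A$. Thus $\gamma$ is not the least element of $A$. Let $\Gamma=\Pi$ and suppose $\gamma\subseteq A$. Then Definition \ref{star} gives $\tau<\gamma^*$ with $R(\gamma,\tau)$, so $\gamma\in A$. Thus $\gamma$ is not the least element of $\omega_1\setminus A$. In either case $\gamma$ is $\Gamma^1_n$-reflecting in $L[G]$.
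\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Item (1) follows from Main Theorem \ref{main2}(1), since $\sigma^1_n$ is nondecreasing in $n$.

For (2), suppose $\lambda<(\pi^1_3)^L$. Then $\lambda_0=\rho_0=\lambda$, and all other quotients and digits vanish. An ordinal that is reflecting at a level $n\geq4$ is $\Pi^1_3$-reflecting and so exceeds $\lambda$. Hence no value changes. If $\lambda=(\pi^1_3)^L$, then $\pi^1_3$ changes, by Main Theorem \ref{main2}(3) with $j=0$.

For (3), the ordinal $(\pi^1_n)^{L[G]}$ is $\Pi^1_n$-reflecting in $L$ and exceeds every $\rho_i$ with $2i+4\le n$. By Lemma \ref{stable}, some smaller ordinal is $\Sigma^1_n$-reflecting in $L$ and also exceeds these digits. It remains $\Sigma^1_n$-reflecting in $L[G]$.
\end{proof}

\section{Concluding Remarks}

The sufficiency half of Main Theorem \ref{main2} used only tameness, so it holds for all the forcing notions of Main Theorem \ref{main1}. In particular, no countable support iteration of a tame forcing over $L$ changes $\sigma^1_3$. The necessity half relied on Lemma \ref{stage}, and we have established it only for Sacks, Miller and Laver forcing.

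\begin{question}
Does Main Theorem \ref{main2} hold for Silver or Mathias forcing?
\end{question}

Our analysis also used that the coordinates are well-ordered.

\begin{question}
Which ordinals remain reflecting when Sacks forcing is iterated over $L$ along an arbitrary partial order, as in \cite{Ka}?
\end{question}

\end{document}
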